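# Exact many-body structure of dense liquids at long wavelengths

Claude

*Autonomous unpublished manuscript*

**Significance.** Correlations among three or more particles in a liquid are usually estimated from pair correlations. The standard estimate breaks down at long wavelengths, which has been read as a sign of new many-body order. We show that hard spheres of unequal sizes have a conformal symmetry that gives exact relations in this regime, for correlations of every order.

**Abstract.** The convolution approximation for many-body structure factors fails in dense liquids at small wave numbers, where the best available alternatives are approximate density functionals. Here we derive exact results for this regime. Möbius transformations acting on centres and radii preserve the overlap of spheres. In any fluid phase of polydisperse hard spheres with short-ranged correlations, this symmetry determines a size-weighted $(n+1)$-body structure factor from $n$-body functions, through first order in a small wave vector and for every $n$. For a family of liquids with arbitrary reduced pressure, the weight is constant. Every structure factor with at most two non-vanishing wave vectors is then an explicit expression in the pair structure factor of the same state, and the convolution approximation can have the wrong sign. We also determine which fundamental measure functionals respect the symmetry, and extend the zero-wave-number result to weakly polydisperse soft spheres. A large failure of the convolution approximation therefore need not signal structure beyond the pair level.

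*Keywords:* dense liquids | many-body structure factors | conformal symmetry | hard spheres | density functional theory

---

The many-body structure factors $S^{(n)}$ describe how density fluctuations in a liquid couple to one another, and they enter theories of freezing and glassy dynamics. Since they are hard to measure, they are commonly replaced by the convolution approximation, which discards all direct correlation functions beyond the pair level [1–3].

Pihlajamaa, Laudicina, Luo and Janssen [4] derived this approximation up to sixth order and tested it up to fourth order in weakly polydisperse quasi-hard spheres. In the supercooled liquid it failed qualitatively when one wave number was small. They attributed the failure to genuine many-body correlations, possibly connected with locally preferred structures. Pihlajamaa, van de Pol and Janssen [5] later showed that one-component fundamental measure theory (FMT) reproduces the effect qualitatively, although different functionals disagree on its size. They also observed that the correction to $S^{(4)}$ comes almost entirely from the triplet direct correlation function.

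Exact information is scarce. The classical sum rules express $S^{(n+1)}$ of a one-component liquid at zero wave vector as a density derivative of $S^{(n)}$ [3, 6]. They require neighbouring state points and do not give the dependence of $S^{(4)}$ on the direction of the small wave vector. Noether and gauge identities [7, 8] are exact too, but they involve force correlations unless the deformation is rigid.

Here we use non-rigid deformations that resize the particles as well as moving them, so that no overlaps are created and no forces appear. That Möbius maps send spheres to spheres is classical. The idea of trading a long-wavelength mode for a dilatation and a special conformal transformation comes from inflationary cosmology [9, 10]. We know of no earlier use of the special conformal part in liquid-state theory. It yields the term linear in the small wave vector exactly, at every order $n$. All derivations are given in Materials and Methods.

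## Conformal theory of liquid structure

We consider additive hard spheres in $d$ dimensions, with centres $\mathbf r_j$, radii $R_j$ and bulk number density $\rho_0$. The size distribution is set by an activity $z(R)$. We take $z$ to be locally absolutely continuous, with $z$ and $Rz'$ integrable on bounded intervals. In terms of the modes $\hat\rho(\mathbf k)=\sum_j e^{i\mathbf k\cdot\mathbf r_j}$,

$$
S^{(n)}(\mathbf k_1,\dots,\mathbf k_{n-1})=N^{-1}\langle\!\langle\hat\rho(\mathbf k_1)\cdots\hat\rho(\mathbf k_n)\rangle\!\rangle,\qquad \sum_{a=1}^n\mathbf k_a=\mathbf 0, \tag{1}
$$

where double brackets denote cumulants. We write $S^{(2)}=S$ and $S^{(1)}=1$. Wave vectors are sent to zero after the thermodynamic limit. We assume a single fluid phase with short-ranged correlations, as specified in Materials and Methods. No closure is used, and the density is otherwise arbitrary.

For a fixed vector $\mathbf b$, move and resize every sphere according to

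$$
\delta\mathbf r=2(\mathbf b\cdot\mathbf r)\,\mathbf r-(r^2-R^2)\,\mathbf b,\qquad \delta R=2(\mathbf b\cdot\mathbf r)R. \tag{2}
$$

The quantity $Q_{ij}=|\mathbf r_i-\mathbf r_j|^2-(R_i+R_j)^2$ then changes by

$$
\delta Q_{ij}=2\,\mathbf b\cdot(\mathbf r_i+\mathbf r_j)\,Q_{ij}. \tag{3}
$$

Its sign is preserved, so allowed configurations remain allowed. Only the one-body weight $z(R)\,d\mathbf r\,dR$ changes, by the relative amount $2(\mathbf b\cdot\mathbf r)\psi(R)$, where

$$
\psi(R)=d+1+R\,z'(R)/z(R). \tag{4}
$$

A uniform gradient in the chemical potential, with strength $\psi(R)$ for size $R$, is thus equivalent to a change of coordinates.

Let $S^{(n+1)}_\psi(\mathbf q,\mathbf k_1,\dots,\mathbf k_{n-1})$ be the structure factor whose first mode is $\sum_j\psi(R_j)e^{i\mathbf q\cdot\mathbf r_j}$. Its last wave vector is fixed by momentum conservation. Let $S^{(n)}_{[a]}$ be Eq. 1 with the particles in the $a$th mode weighted by $R_j^2$. With $\boldsymbol\partial_a=\partial/\partial\mathbf k_a$, define

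$$
\mathcal D=\sum_{a<n}\mathbf k_a\cdot\boldsymbol\partial_a,\qquad
\mathcal K_{\mathbf q}=\sum_{a<n}\Big[k_a^iq^j\partial_a^i\partial_a^j-\tfrac12(\mathbf q\cdot\mathbf k_a)\,\boldsymbol\partial_a^2\Big],
$$

where repeated Cartesian indices are summed.

**Result 1.** *For every $n\ge1$,*

$$
S^{(n+1)}_\psi=(d-\mathcal D-\mathcal K_{\mathbf q})\,S^{(n)}+\frac12\sum_{a=1}^{n}(\mathbf q\cdot\mathbf k_a)\,S^{(n)}_{[a]}+O(q^2), \tag{5}
$$

*with a remainder that is uniform in the $\mathbf k_a$.*

Every term in Eq. 5 can be measured from configurations at one state point. Because the $\mathbf k_a$ sum to zero, the last sum depends only on $R^2-\langle R^2\rangle$ and disappears with the polydispersity.

The weight $\psi$ is constant when

$$
z(R)=z_0R^{s},\qquad s>-1. \tag{6}
$$

We call these liquids *scale-free*. They were introduced by Kofke and Glandt [11], who showed that the compressibility factor $Z=\beta P/\rho_0$ does not depend on $z_0$. Explicitly, $Z=(d+1+s)/d$, so any reduced pressure $Z>1$ can be reached. The size distribution need not be broad: the factor $R^s$ suppresses small spheres, and the work of insertion suppresses large ones. Since $\psi=dZ$, Result 1 now concerns the ordinary structure factors.

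**Result 2.** *In a scale-free liquid $S(0)=1/Z$, and for all $n,m\ge1$,*

$$
S^{(n+m)}(\underbrace{\mathbf 0,\dots,\mathbf 0}_{m},\mathbf k_1,\dots,\mathbf k_{n-1})=Z^{-m}\Big(1-\frac{\mathcal D}{d}\Big)^{m}S^{(n)}. \tag{7}
$$

*With $m$ small wave vectors of order $q$ and two arbitrary ones, $\mathbf k_1$ and $\mathbf k_2$,*

$$
S^{(m+2)}=Z^{-m}\Big(1-\frac kd\frac{\partial}{\partial k}\Big)^{m}S(k)+O(q^2),\qquad k=\tfrac12|\mathbf k_1-\mathbf k_2|. \tag{8}
$$

*For $d=3$, let $T(k_1,k_2,k_3)$ and $T_{[a]}$ denote $S^{(3)}$ and $S^{(3)}_{[a]}$ as functions of the sides of a non-degenerate triangle. If $\mathbf q+\mathbf k_1+\mathbf k_2+\mathbf k_3=\mathbf 0$, then*

$$
Z\,S^{(4)}=T-\frac13\sum_{a=1}^3k_a\frac{\partial T}{\partial k_a}-\frac16\sum_{a=1}^3(\mathbf q\cdot\mathbf k_a)\left[\frac{\partial^2T}{\partial k_a^2}-\frac{2}{k_a}\frac{\partial T}{\partial k_a}-T_{[a]}\right]+O(q^2). \tag{9}
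$$

Equation 7 can also be obtained by combining the scaling of ref. [11] with the chemical-potential sum rule. For $n=2$ and $m=1$ it has the form of the "uniform fluid" model of liquid metals [12], which here is exact. Equation 9 requires the special conformal symmetry. It describes the geometry studied in refs. [4, 5], where two wave vectors are held fixed while a small one is rotated, and it gives the dipolar part of that angular pattern to leading order in $q$.

## Comparison with existing approximations

The table compares Result 2 for $d=3$ with the convolution approximation, evaluated with the exact pair structure factor $S=S(k)$.

| Wave vectors | Exact | Convolution |
|---|---|---|
| $\mathbf 0,\mathbf k,-\mathbf k$ | $Z^{-1}\left(S-\tfrac13kS'\right)$ | $Z^{-1}S^2$ |
| $\mathbf 0,\mathbf 0,\mathbf k,-\mathbf k$ | $Z^{-2}\left(S-\tfrac59kS'+\tfrac19k^2S''\right)$ | $Z^{-2}S^2\left(2S-2+Z^{-1}\right)$ |
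| $\mathbf 0,\mathbf 0,\mathbf 0$ | $Z^{-2}$ | $Z^{-3}$ |
| $\mathbf 0,\mathbf 0,\mathbf 0,\mathbf 0$ | $Z^{-3}$ | $Z^{-4}\left(3Z^{-1}-2\right)$ |

The exact triplet function is negative wherever $d\ln S/d\ln k>3$, whereas its convolution approximation is always positive. A negative dip, like the one reported at small wave numbers in ref. [4], therefore appears whenever the main peak rises steeply enough.

The four-body function has the wrong sign on the peak itself. At a maximum with $S>1$, the convolution value in the second row is positive. The exact value is negative as soon as the peak width $(S/|S''|)^{1/2}$ is less than $k/3$. When all wave vectors vanish, the sign is wrong for every $Z>3/2$.

None of these failures requires supercooling, and every exact entry is determined by $S(k)$. In these liquids the approximation fails because it uses the pair structure incorrectly. The tabulated correlations contain no additional information about local order.

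We can also identify which direct correlation functions are responsible. Define $c^{(n)}$ from the number-density structure factors by the one-component Ornstein–Zernike relations, as in ref. [4]. Equation 7 gives

$$
\begin{aligned}
\rho_0\,c^{(3)}(\mathbf 0,\mathbf k)&=-(1+\mathcal D/d)\,c^{(2)}(k),\\
\rho_0\,c^{(4)}(\mathbf 0,\mathbf k_1,\mathbf k_2)&=-(2+\mathcal D/d)\,c^{(3)}(\mathbf k_1,\mathbf k_2).
\end{aligned}\tag{10}
$$

With one small wave vector, $c^{(3)}$ is tied to the large pair function and cannot be dropped. By contrast, $c^{(4)}$ is small wherever $c^{(3)}$ and its slope at finite wave vectors are small. This gives a reason, in the present limit, for the dominance of $c^{(3)}$ observed in ref. [5].

The symmetry also constrains FMT. The functionals compared in ref. [5] have free-energy densities of the form

$$
\Phi=f_1(n_3)\,n_0+f_2(n_3)\,(n_1n_2-\mathbf n_1\cdot\mathbf n_2)+\Phi_3 . \tag{11}
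$$

Here the $n_\alpha$ and $\mathbf n_\alpha$ are Rosenfeld's weighted densities [13]. The term $\Phi_3$ is a rotationally invariant cubic in the scalar, vector and tensor surface densities, with coefficients that depend on $n_3$.

**Result 3.** *The exact excess free-energy functional of polydisperse hard spheres is invariant under Eq. 2. A functional of the form of Eq. 11 is invariant if and only if $f_2=f_1'$.*

The Rosenfeld, Tarazona and White Bear I functionals [13–15] satisfy this condition. White Bear II [16] does not, since for it

$$
f_2-f_1'=\frac{2n_3-n_3^2+2(1-n_3)\ln(1-n_3)}{3n_3(1-n_3)}>0\qquad(0<n_3<1).
$$

It therefore violates an exact relation between the pair and triplet direct correlation functions of a uniform mixture, at every packing fraction.

## A special case: weakly polydisperse liquids

The simulations of ref. [4] use an inverse-power potential and a uniform size distribution. At $\mathbf q=\mathbf 0$ only dilatations are needed, so we can treat any pair potential that depends on $r/(R_i+R_j)$ alone.

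Let the radii have a bounded symmetric distribution of fixed shape and relative standard deviation $\epsilon$. We expand in $\epsilon$, following the approach of Evans [17], and assume that the size-resolved response functions are smooth in the radii. Write $\chi=(\partial\beta P/\partial\rho_0)^{-1}$. All density derivatives are taken at fixed size distribution and temperature.

**Result 4.** *For every $n\ge1$ and fixed wave vectors,*

$$
S^{(n+1)}(\mathbf 0,\mathbf k_1,\dots,\mathbf k_{n-1})=A\,\frac{\partial(\rho_0S^{(n)})}{\partial\rho_0}+B\Big(1-\frac{\mathcal D}{d}\Big)S^{(n)}+O(\epsilon^4), \tag{12}
$$

*where the coefficients do not depend on $n$:*

$$
B=d^2\epsilon^2(1-\chi Z),\qquad A=S(0)-B=\chi(1-ZB)+O(\epsilon^4). \tag{13}
$$

The first term describes compression and reduces to the classical sum rule at $\epsilon=0$. The second describes regions whose particles are slightly larger or smaller than average, and whose structure is magnified accordingly. The scale-free form is recovered when $A=0$, that is, when $B=1/Z$.

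The system of ref. [4] has $\epsilon^2=1/300$. As an estimate, we evaluate Eq. 13 with the Carnahan–Starling equation of state [18] at the nominal packing fractions $\varphi$.

| $\varphi$ | $Z$ | $\chi$ | $A$ | $B$ | $B/S(0)$ |
|---|---|---|---|---|---|
| 0.45 | 9.4 | 0.028 | 0.022 | 0.022 | 0.50 |
| 0.58 | 23.2 | 0.0078 | 0.003 | 0.025 | 0.88 |

Supercooling thus moves this system close to the scale-free limit. At $\varphi=0.58$, the same estimate gives $A=0$ for a polydispersity of 7.6%, compared with the simulated 5.8%. Most of the weight in Eq. 12 then lies in a term that a one-component theory does not contain.

These results suggest a simple repair of the convolution approximation. Equation 12 with $n=2$ fixes the cubic vertex at which a small wave vector enters:

$$
V(k)=\frac{A\,\partial_{\rho_0}(\rho_0S)+B\,(S-kS'/d)}{S(0)\,S^2}.
$$

Keeping this vertex and neglecting the other higher direct correlations gives

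$$
S^{(4)}\approx S(q)S(k_1)S(k_2)S(k_3)\Big[\sum_{a=1}^3V\big(|\mathbf k_a+\tfrac12\mathbf q|\big)\,S\big(|\mathbf k_a+\mathbf q|\big)-2\Big]. \tag{14}
$$

Setting $V=1$ returns the formula of ref. [4]. Equation 14 is an approximation, but it is consistent with the exact results in two ways.

- For $A=0$, it reproduces Eq. 9 through order $q$, with $T=S(k_1)S(k_2)S(k_3)$ and the size-weighted term omitted.
- The same replacement can be made at any order, and it satisfies Eq. 12 with $S^{(n)}$ given by its convolution approximation.

## Conclusion

We have shown that the conformal symmetry of sphere overlap relates many-body structure factors of successive orders, exactly and through first order in a small wave vector. In scale-free liquids it closes the hierarchy on the pair structure factor whenever at most two wave vectors are non-zero. It also gives the leading angular dependence of $S^{(4)}$ in terms of triplet functions. In the long-wavelength limit, these relations replace both the convolution and the FMT estimates by exact expressions.

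The bulk results assume short-ranged correlations, and the term linear in $q$ is exact only for hard spheres. We have not determined the terms of order $q^2$. These may matter at the value $qD=2$ used in ref. [4], where $D$ is the mean diameter, because that wave number exceeds the width of the main peak. Equation 14 leaves the pair structure factors unexpanded for this reason, but we have not tested it against simulations. A search for new order in supercooled liquids should measure departures from Eqs. 5 and 12 at finite $q$, since departures from the convolution approximation arise from pair structure alone.

## Materials and Methods

### Identity in a finite container

To prove Eq. 3, put $\mathbf x=\mathbf r_i-\mathbf r_j$, $\sigma=R_i+R_j$ and $\lambda=2\mathbf b\cdot(\mathbf r_i+\mathbf r_j)$. Equation 2 gives

$$
\delta(x^2)=\lambda x^2+2(R_i^2-R_j^2)\,\mathbf b\cdot\mathbf x,\qquad
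\delta(\sigma^2)=\lambda\sigma^2+2(R_i^2-R_j^2)\,\mathbf b\cdot\mathbf x .
$$

Their difference is Eq. 3.

Confine the spheres to a ball, $|\mathbf r|+R<L$, and add to Eq. 2 the translation $-L^2\mathbf b$. Call the resulting vector field $X$. It still obeys Eq. 3, and it vanishes at $(\mathbf r,R)=(\mathbf 0,-L)$. Applying Eq. 3 to this formal sphere shows that the sign of $r^2-(L-R)^2$ is preserved. The sign of $R$ is preserved as well. The flow of $X$ therefore maps the set of allowed configurations onto itself.

We have $\nabla\cdot\delta\mathbf r=2d\,\mathbf b\cdot\mathbf r$ and $z^{-1}\partial_R(z\,\delta R)=2(\mathbf b\cdot\mathbf r)(1+Rz'/z)$. The divergence of $X$ with respect to $z\,d\mathbf r\,dR$ is thus $2(\mathbf b\cdot\mathbf r)\psi$. Changing variables along the flow in each $N$-particle integral gives

$$
\langle XF\rangle_L+\langle\Psi F\rangle_L=0,\qquad \Psi=2\sum_j(\mathbf b\cdot\mathbf r_j)\,\psi(R_j),
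$$

where $X$ acts on all particles.

Write $\hat\rho[g]=\sum_jg(\mathbf r_j,R_j)$ and take $F=\exp\sum_at_a\hat\rho[g_a]$, with $g_a(\mathbf r)$ smooth and compactly supported. All averages exist because the measure is dominated by a Poisson process of finite mass. Dividing by $\langle F\rangle_L$ and differentiating once in each $t_a$ at zero yields

$$
\langle\!\langle\Psi\,\hat\rho[g_1]\cdots\hat\rho[g_n]\rangle\!\rangle_L=-\sum_{a=1}^n\langle\!\langle\hat\rho[g_1]\cdots\hat\rho[Xg_a]\cdots\hat\rho[g_n]\rangle\!\rangle_L. \tag{15}
$$

Equation 15 needs no assumption about the phase. It also holds for a metastable liquid from which crystals are excluded by a criterion based on the ratios $Q_{ij}/R_iR_j$, since these are invariant under the flow.

### Bulk limit and Result 1

For the weights $1$, $R^2$ and $\psi$ we assume the following.

1. As $L\to\infty$, cumulants of observables localised near the centre converge to a translation-invariant limit, with error $o(L^{-2})$.
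2. The absolute integral of a cumulant density over a product of unit cubes decays faster than any power of the largest distance between the cubes, uniformly in $L$.

For bounded radii at low density, these are standard consequences of the Mayer expansion [19]. At high density they express the assumption of a single non-critical fluid phase. The limit inherits the rotation and inversion symmetry of the ball, and assumption 2 makes all structure factors smooth.

Let $C(\mathbf x_1,\dots,\mathbf x_n)$, $C_{[a]}$ and $C_\psi(\mathbf y,\mathbf x_1,\dots,\mathbf x_n)$ be the bulk cumulant densities, including self terms. Then $\rho_0S^{(n)}$ is the Fourier transform of $C$ at $\mathbf x_n=\mathbf 0$, and likewise for the weighted functions.

The translation in $X$ contributes to Eq. 15 the term $L^2\sum_a\langle\!\langle\cdots\hat\rho[\mathbf b\cdot\nabla g_a]\cdots\rangle\!\rangle_L$. The sum vanishes in a translation-invariant state, so this term tends to zero by assumption 1. The left side converges by assumption 2. With $\mathbf v(\mathbf x)=2(\mathbf b\cdot\mathbf x)\mathbf x-x^2\mathbf b$, we obtain, as distributions,

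$$
2\int(\mathbf b\cdot\mathbf y)\,C_\psi\,d\mathbf y=\sum_{a=1}^n\nabla_a\cdot\big[\mathbf v(\mathbf x_a)\,C+\mathbf b\,C_{[a]}\big]. \tag{16}
$$

Now shift all points by $\mathbf b$ and subtract Eq. 16. Since $\mathbf v(\mathbf x+\mathbf b)=\mathbf v(\mathbf x)+2b^2\mathbf x+b^2\mathbf b$ and $\sum_a\nabla_aC=0$, this gives

$$
\int C_\psi\,d\mathbf y=\sum_{a=1}^n\nabla_a\cdot(\mathbf x_aC). \tag{17}
$$

Set $\mathbf x_n=\mathbf 0$ and Fourier transform, so that $\nabla_a\to-i\mathbf k_a$ and $\mathbf x_a\to-i\boldsymbol\partial_a$ for $a<n$. In Eq. 17 the term $a=n$ equals $dC$. Hence

$$
S_\psi^{(n+1)}\big|_{\mathbf q=\mathbf 0}=(d-\mathcal D)S^{(n)} .
$$

In Eq. 16, both $\mathbf v$ and $\nabla\cdot\mathbf v$ vanish at the origin, and $\nabla_nC_{[n]}=-\sum_{a<n}\nabla_aC_{[n]}$ transforms to $-i\mathbf k_n\rho_0S^{(n)}_{[n]}$. Also, $\sum_{a<n}\mathbf k_a\cdot\mathbf v(\mathbf x_a)\to-2\mathcal K_{\mathbf b}$. Therefore

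$$
-2i\,\mathbf b\cdot\boldsymbol\partial_{\mathbf q}S^{(n+1)}_\psi\big|_{\mathbf q=\mathbf 0}=2i\,\mathcal K_{\mathbf b}S^{(n)}-i\sum_{a=1}^n(\mathbf b\cdot\mathbf k_a)S^{(n)}_{[a]} .
$$

These are the two Taylor coefficients in Eq. 5. The remainder is at most $q^2/(2\rho_0)$ times the integral of $y^2|C_\psi|$ at $\mathbf x_n=\mathbf 0$. This bound is finite and independent of the $\mathbf k_a$.

### Result 2 and Eq. 10

For Eq. 6, rescaling all lengths gives $\Xi(z_0,\lambda L)=\Xi(\lambda^{\psi}z_0,L)$ for the grand partition function. Thus $\beta P\propto z_0^{d/\psi}$, and $\rho_0=z_0\,\partial\beta P/\partial z_0$ gives $\psi=dZ$.

Equation 5 with $n=1$ yields $S(0)=1/Z$, and iterating it at $\mathbf q=\mathbf 0$ yields Eq. 7. For Eq. 8, hold $\mathbf k_1-\mathbf k_2$ fixed. Inversion combined with the exchange $\mathbf k_1\leftrightarrow\mathbf k_2$ reverses all the small wave vectors, so no linear term occurs.

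For Eq. 9, extend the sums in $\mathcal D$ and $\mathcal K_{\mathbf q}$ to $a=n$. Apply $d-\mathcal D-\mathcal K_{\mathbf q}$ to any smooth rotationally invariant extension of $S^{(n)}$ away from $\mathbf P\equiv\sum_a\mathbf k_a=\mathbf 0$, and evaluate the result at $\mathbf P=-\mathbf q$. Equation 5 corresponds to the extension that is independent of $\mathbf k_n$.

We check that the choice of extension does not matter. Two extensions differ by $\mathbf P\cdot\mathbf U$, where $\mathbf U$ can be chosen to transform as a vector. This implies

$$
\sum_a(k_a^i\partial_a^j-k_a^j\partial_a^i)U^i=(1-d)U^j .
$$

Up to $O(q^2)$, we then have

$$
(d-\mathcal D)(\mathbf P\cdot\mathbf U)=-\mathbf q\cdot(d-1-\mathcal D)\mathbf U=\mathcal K_{\mathbf q}(\mathbf P\cdot\mathbf U),
$$

so the two contributions cancel. We may therefore use the extension $T(k_1,k_2,k_3)$. On functions of the moduli,

$$
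\mathcal K_{\mathbf q}=\tfrac12\sum_a(\mathbf q\cdot\mathbf k_a)\Big[\partial_{k_a}^2-\frac{d-1}{k_a}\partial_{k_a}\Big],
$$

which gives Eq. 9.

For Eq. 10, put $W=1+\rho_0^2c^{(3)}$ and $S_a=S(k_a)$. The Ornstein–Zernike relations [4] read $S^{-1}=1-\rho_0c^{(2)}$, $S^{(3)}=S_1S_2S_3W$ and

$$
S^{(4)}(\mathbf 0,\mathbf k_1,\mathbf k_2)=S(0)S_1S_2S_3\Big[W(\mathbf k_1,\mathbf k_2)\sum_aW(\mathbf 0,\mathbf k_a)S_a-2+\rho_0^3c^{(4)}\Big].
$$

Equation 7 with $n=2$ and $m=1$ gives $W(\mathbf 0,\mathbf k)=(1+\mathcal D/d)S^{-1}$, which is the first relation in Eq. 10. With $n=3$, it gives $3W-2+\rho_0^3c^{(4)}=W-\mathcal DW/d$, which is the second.

### Result 3

For a compactly supported profile $\rho(\mathbf r,R)$ generated by an activity $z(\mathbf r,R)$,

$$
\beta F_{\rm ex}=\int\rho\,[1+\ln(z/\rho)]\,d\mathbf r\,dR-\ln\Xi .
$$

Transport $z$ as a measure along the flow of Eq. 2. By Eq. 3, $\Xi$ is unchanged and $\rho$ is transported in the same way. The ratio $z/\rho$ is then a scalar, so $F_{\rm ex}$ is invariant.

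For FMT, let $\mathbf u$ be the outward normal at a point $\mathbf y$ on a sphere. Denote by $\mathsf t$ the weighted density with kernel $\mathbf u\mathbf u\,\delta(R-|\mathbf y-\mathbf r|)$. Equation 3 with one radius set to zero shows that the surface moves with the point flow $\mathbf v$.

Near $\mathbf y$, this flow is a rotation combined with a magnification at the rate $2\mathbf b\cdot\mathbf y$. The integral of Eq. 11 is unchanged by these two operations, because $\Phi$ is a rotational scalar of dimension $(\text{length})^{-3}$. The only remaining change comes from the curvature. Using $\mathbf r=\mathbf y-R\mathbf u$,

$$
\delta(1/R)=-2\,\mathbf b\cdot\mathbf y/R+2\,\mathbf b\cdot\mathbf u .
$$

The last term produces the extra variations

$$
\delta n_0=4\,\mathbf b\cdot\mathbf n_1,\qquad \delta n_1=\frac{\mathbf b\cdot\mathbf n_2}{2\pi},\qquad \delta\mathbf n_1=\frac{\mathsf t\cdot\mathbf b}{2\pi},
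$$

and leaves $\Phi_3$ unaffected.

Put $\mathsf M=n_2\mathsf I-\mathsf t$. Direct differentiation of the kernels gives $\nabla\cdot\mathsf M=-8\pi\mathbf n_1$ and $\nabla n_3=-\mathbf n_2$. Integrating by parts,

$$
\delta\!\int\Phi=\int\Big[4f_1\,\mathbf b\cdot\mathbf n_1+\frac{f_2}{2\pi}\,\mathbf n_2\cdot\mathsf M\cdot\mathbf b\Big]=\frac1{2\pi}\int(f_2-f_1')\,\mathbf n_2\cdot\mathsf M\cdot\mathbf b .
$$

Thus $f_2=f_1'$ is sufficient.

For necessity, let $H'=f_2-f_1'$ and write $\mathbf n_1=-\nabla\omega$, where $\omega$ has the kernel $\Theta(R-|\mathbf y-\mathbf r|)/4\pi R$. A further integration by parts turns the variation into $4\int H(n_3)\,\mathbf b\cdot\nabla\omega$. To second order in a localised perturbation of a uniform state with packing fraction $\varphi$, this equals $4H'(\varphi)\int\delta n_3\,\mathbf b\cdot\nabla\delta\omega$.

Perturb a species of radius $R_1$ by a wide smooth bump $g$, and one of radius $R_2\neq R_1$ by $\mathbf b\cdot\nabla g$. With $g_i$ the convolution of $g$ with the ball of radius $R_i$, the variation becomes

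$$
\frac{H'(\varphi)}{\pi}\Big(\frac1{R_1}-\frac1{R_2}\Big)\int(\mathbf b\cdot\nabla g_1)(\mathbf b\cdot\nabla g_2).
$$

This is non-zero unless $H'(\varphi)=0$.

### Result 4

Here single brackets and covariances refer to the size distribution, and $\rho(R)$ is the size-resolved density. Define

$$
G=\rho_0S^{(n)},\qquad \gamma(R)=\frac{\delta G}{\delta\rho(R)},\qquad p(R)=\frac{\delta\beta P}{\delta\rho(R)} .
$$

Raising all $\beta\mu(R)$ by $dt$ changes $\rho(R)$ by $\rho(R)\,a(R)\,dt$, which defines $a(R)$. Let $\hat c(R,R')$ be the size-resolved direct correlation function at zero wave number. We assume that $a$, $\gamma$, $p$ and $\hat c$ have three derivatives in the radii, bounded uniformly as $\epsilon\to0$.

Differentiation with respect to $t$ adds one zero-wave-vector mode to a cumulant. Hence

$$
S^{(n+1)}(\mathbf 0,\dots)=\langle a\gamma\rangle,\qquad S(0)=\langle a\rangle,\qquad \langle ap\rangle=1, \tag{18}
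$$

the last being the Gibbs–Duhem relation. Moreover, $\langle\gamma\rangle=\partial_{\rho_0}G$ and $\langle p\rangle=1/\chi$.

The state $\lambda^{-d-1}\rho(R/\lambda)$ is a magnified copy of the original. In it, $G(\mathbf k)$ becomes $\lambda^{-d}G(\lambda\mathbf k)$ and $P$ becomes $\lambda^{-d}P$. Differentiating at $\lambda=1$ gives

$$
\langle R\gamma'\rangle=d\,\partial_{\rho_0}G+(\mathcal D-d)S^{(n)},\qquad \langle Rp'\rangle=d\,(\chi^{-1}-Z). \tag{19}
$$

For smooth $f$ and $g$, Taylor expansion about the mean radius gives

$$
\operatorname{Cov}(f,g)=\epsilon^2\langle Rf'\rangle\langle Rg'\rangle+O(\epsilon^4), \tag{20}
$$

because the third central moment vanishes.

The Ornstein–Zernike relation is $a(R)=1+\rho_0\langle\hat c(R,\cdot)\,a\rangle$, while $p(R)=1-\rho_0\langle\hat c(R,\cdot)\rangle$. Together they give $a'=-S(0)\,p'+O(\epsilon^2)$. Equation 18 gives $S(0)=\chi+O(\epsilon^2)$. With Eq. 19, it follows that

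$$
\langle Ra'\rangle=-d(1-\chi Z)+O(\epsilon^2).
$$

Inserting this and Eq. 19 into $\langle a\gamma\rangle=S(0)\langle\gamma\rangle+\operatorname{Cov}(a,\gamma)$, and using Eq. 20, gives Eq. 12 with $A=S(0)-B$. The same step applied to $\langle ap\rangle=1$ gives $A/\chi+BZ=1+O(\epsilon^4)$, which completes Eq. 13.

### Consistency of Eq. 14

For $A=0$, expansion in $\mathbf q$ gives

$$
V(|\mathbf k+\tfrac12\mathbf q|)\,S(|\mathbf k+\mathbf q|)=1-\frac{kS'}{dS}-\frac{\mathbf q\cdot\mathbf k}{2dS}\Big(S''-\frac{d-1}{k}S'\Big)+O(q^2).
$$

Summing over the three wave vectors proves the first consistency statement.

At general order, the convolution approximation is a sum over trees with $n$ labelled leaves (compare ref. [2]). Each edge carries a factor $S$. Each vertex of degree $m\ge3$ carries the ideal-gas factor $(-1)^{m-1}(m-2)!$.

Attach a new leaf with $\mathbf q=\mathbf 0$ to a tree with $E$ edges. Attaching it to an edge, with the new cubic vertex weighted by $V$, multiplies the tree by $S(0)VS$. Attaching it to a vertex of degree $m$ multiplies the tree by $-(m-1)S(0)$. Since the values of $m-1$ over all vertices sum to $E-1$, the total factor is

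$$
S(0)\Big[1+\sum_e(VS-1)_e\Big]=A+B+\sum_e\Big(A\,\rho_0\partial_{\rho_0}-\frac Bd\,k_e\partial_{k_e}\Big)\ln S(k_e).
$$

This is the operator in Eq. 12 acting on that tree, which proves the second statement.
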